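\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convolution identities of Miki type for Bernoulli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which ordinary convolutions of Bernoulli numbers or polynomials, with any number of factors and with polynomial weights, can be expressed by multinomial convolutions. Miki's identity has an analogue with $r$ factors exactly when $r\leqslant 4$, and Matiyasevich's identity exactly when $r\leqslant 2$. For Bernoulli numbers we also find all linear relations among the sums of the two kinds.
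\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

The Bernoulli polynomials are the coefficients of
$$h_y(t)=\frac{te^{yt}}{e^t-1}=\sum_{k=0}^\infty B_k(y)\frac{t^k}{k!},$$
and $B_k=B_k(0)$ are the Bernoulli numbers. For a positive integer $r$, called the order, put
$$A_r(n)=\sum_{\substack{k_1+\cdots+k_r=n\\ k_i\geqslant 2}}\prod_{i=1}^r\frac{B_{k_i}}{k_i},\qquad
M_r(n)=\sum_{\substack{k_1+\cdots+k_r=n\\ k_i\geqslant 2}}\binom{n}{k_1,\ldots,k_r}\prod_{i=1}^r\frac{B_{k_i}}{k_i}.$$
Let $H_{n,j}$ be the $j$-th elementary symmetric function of $1,\frac12,\ldots,\frac1n$, and let $H_n=H_{n,1}$.

Sums containing a multinomial coefficient are classical. Euler's identity
$$\sum_{k=2}^{n-2}\binom nk B_kB_{n-k}=-(n+1)B_n,\qquad n\geqslant 4,$$
was extended to any number of factors by K. Dilcher \cite{Dilcher}. H. Miki \cite{Miki} discovered that a sum without the binomial coefficient can be converted into one with it: for even $n\geqslant 4$,
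\begin{equation}\label{Eq:Miki}
A_2(n)=M_2(n)+2H_nM_1(n).
\end{equation}
Yu. Matiyasevich \cite{Matiyasevich} found the companion formula
\begin{equation}\label{Eq:Mat}
(n+2)\sum_{k=2}^{n-2}B_kB_{n-k}=2\sum_{k=2}^{n-2}\binom{n+2}{k}B_kB_{n-k}+n(n+1)B_n.
\end{equation}
A version of \eqref{Eq:Miki} for $B_k(\frac12)$, proved by D. Zagier, arose in the work of C. Faber and R. Pandharipande on Hodge integrals \cite{FP}. Versions for Bernoulli polynomials are in \cite{Gessel,Pan-Sun}. I. M. Gessel \cite{Gessel} derived \eqref{Eq:Miki} from two expansions of the Stirling numbers, and obtained in the same way the cubic identity
\begin{equation}\label{Eq:Gessel}
A_3(n)=M_3(n)+3H_nM_2(n)+6H_{n,2}M_1(n)-\frac{n^2-3n+5}{4}M_1(n-2).
\end{equation}
G. V. Dunne and C. Schubert \cite{DS} found the cubic identity for $B_k(\frac12)$ and outlined a procedure for higher orders, in view of applications to quantum field theory. Identities of every order were proved in \cite{AD,DV}. These are of mixed type, with ordinary convolutions of lower order remaining inside a binomial one. To our knowledge it has not been decided whether the pattern of \eqref{Eq:Miki} and \eqref{Eq:Gessel} continues.

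We make the question precise as follows. Fix $y\in\CC$ and set $\beta_k=B_k(y)/k$. An \emph{ordinary convolution} of order $r$ is a sum
$$O_F(n)=\sum_{\substack{k_1+\cdots+k_r=n\\ k_i\geqslant 1}}F(k_1,\ldots,k_r)\beta_{k_1}\cdots\beta_{k_r},$$
where $F$ is a polynomial, which we may take to be symmetric. A \emph{multinomial convolution} is a sum
\begin{equation}\label{Eq:Multinomial}
\sum_{\substack{k_1+\cdots+k_s=n\\ k_i\geqslant\kappa_i}}\binom{n}{k_1,\ldots,k_s}\prod_{i=1}^sR_i(k_i)B_{k_i}(y_i),
\end{equation}
where $s\geqslant1$, $\kappa_i\geqslant 0$ and $y_i\in\CC$ are arbitrary, and $R_i$ is a rational function with no pole at an integer $\geqslant\kappa_i$. The \emph{shifts} of a sequence $a_n$ are the sequences $a_{n+d}$ with $d\in\ZZ$. Throughout, two sequences are identified if they agree for large $n$.

Two rings of coefficients will be used. The first is the $\CC(n)$-algebra $\cH$ generated by the $H_{n,j}$. The second is the ring $\cC$ of functions $c(\nu)$ that are holomorphic and of polynomial growth in some sector $|\arg(\nu-\nu_0)|<3\pi/4$ with $\nu_0>0$. Such a function is determined by its values at large integers (Lemma \ref{Lem:NoCancel}). Both rings are stable under shifts, and $\cH\subset\cC$ because $H_{n,j}$ is a polynomial in values of polygamma functions. Let $\cM_\cH$ and $\cM_\cC$ be the spans over $\cH$ and over $\cC$ of all shifts of all sums \eqref{Eq:Multinomial}.

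\begin{prob}\label{Prob:Miki}
Which linear combinations of shifted ordinary convolutions belong to $\cM_\cH$, or to $\cM_\cC$? In particular, for which orders do the identities \eqref{Eq:Miki} and \eqref{Eq:Mat} have analogues?
\end{prob}

We solve Problem \ref{Prob:Miki} completely. Modulo multinomial convolutions, a basis is formed by the shifts of the sums $O_F$ of order $r\geqslant3$, where $F$ is a nonconstant monomial in the elementary symmetric polynomials $e_2,\ldots,e_r$. It follows that \eqref{Eq:Miki} and \eqref{Eq:Gessel} have one further analogue, of order four, and none of higher order, while \eqref{Eq:Mat} has no analogue of order $r\geqslant3$. These negative statements concern the sums \eqref{Eq:Multinomial}, in which each denominator involves a single index, as in the identities above. They do not apply to nested sums whose weights involve partial sums of the indices in their denominators.

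The identities themselves come from known methods, and the main work is to show that there are no others. For this we continue exponential generating functions along paths that pass the points $2\pi\ii m$ on either side, and form alternating sums over the choices of sides. This device is borrowed from J. \'Ecalle's theory of resurgent functions \cite{Ecalle}, but we prove everything that we need. For a multinomial convolution the outcome is symmetric in the chosen points other than the last. For an ordinary convolution it is symmetric in the gaps between the points. Very few polynomials have both symmetries.

Section \ref{Sec:Reduction} contains the identities. The alternating sums are introduced in Section \ref{Sec:Paths} and evaluated in Section \ref{Sec:Nonexistence}, where Problem \ref{Prob:Miki} is settled. In Section \ref{Sec:Relations} we determine the relations among the multinomial convolutions of Bernoulli numbers, which completes the list of identities in that case.

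\section{Reduction formulas for ordinary convolutions}\label{Sec:Reduction}

We first pass to generating functions. Let $\cE$ be the $\CC[t,t^{-1}]$-algebra generated by all the series
\begin{equation}\label{Eq:Generator}
\sum_{k\geqslant\kappa}R(k)B_k(y')\frac{t^k}{k!},
\end{equation}
with $R,\kappa,y'$ as in \eqref{Eq:Multinomial}. Then $\cM_\cH$ and $\cM_\cC$ are spanned by the sequences $n!\,[t^n]f$ with $f\in\cE$, where $[t^n]f$ is the coefficient of $t^n$ in $f$.

Put $\delta=z^2\frac{d}{dz}$ and $(k)_j=k(k+1)\cdots(k+j-1)$, and let
$$b_j=\sum_{k\geqslant1}(k)_j\beta_kz^{k+j}=\delta^jb_0.$$
Let $\cD=\CC[z,z^{-1}][X_0,X_1,\ldots]$, and extend $\delta$ to a derivation of $\cD$ by $\delta X_j=X_{j+1}$. The order of $P\in\cD$ is its total degree in the $X_j$, and $\cD_r$ is the space of elements of order at most $r$. We denote by $[P]$ the sequence
$$[P]_n=[z^n]P(b_0,b_1,\ldots).$$
The sequences $[P]$ are exactly the $\CC$-linear combinations of shifted ordinary convolutions. Set
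$$\cN=\{P\in\cD\mid [P]\in\cM_\cH\}.$$
This space contains $\cD_1$. It is stable under $z$, $z^{-1}$ and $\delta$, since $[zP]_n=[P]_{n-1}$ and $[\delta P]_n=(n-1)[P]_{n-1}$.

Define $G_r\in\cD$ by
$$\sum_{r\geqslant0}G_r\frac{x^r}{r!}=\exp\Bigg(xX_0+\sum_{\substack{j\geqslant2\\ j\text{ even}}}\big(X_j+(j-1)!\,z^j\big)\frac{x^{j+1}}{2^j(j+1)!}\Bigg).$$
Thus $G_2=X_0^2$, $G_4=X_0^4+X_0(X_2+z^2)$, and for $r\geqslant3$,
\begin{equation}\label{Eq:G-top}
G_r\in X_0^r+\frac14\binom r3X_0^{r-3}X_2+\cD_{r-3}.
\end{equation}
We also need the series
$$\Lambda(t)=\log\frac{\sinh(t/2)}{t/2}=\sum_{k\geqslant2}\frac{B_k}{k}\frac{t^k}{k!}\in\cE.$$
The next lemma is Gessel's argument \cite{Gessel} in a centered form.

\begin{lem}\label{Lem:Gessel}
For $n\geqslant1$,
\begin{equation}\label{Eq:G-family}
\sum_{r\geqslant0}[G_r]_n\frac{x^r}{r!}=(x)_n\,[t^n]\,h_y(t)e^{x\Lambda(t)}.
\end{equation}
In particular $G_r\in\cN$ for every $r$.
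\end{lem}

\begin{proof}
Both sides are polynomials in $x$, so we may assume that $x$ is a positive integer. Put $w=y-x/2$ and $\Pi(z)=\prod_{i=0}^{x-1}(1-(w+i)z)^{-1}$. From $\int_v^{v+1}B_k(u)\,du=v^k$ and $B_k(y+u)=\sum_l\binom klB_l(y)u^{k-l}$ we obtain
$$\log\Pi(z)=\int_{-x/2}^{x/2}\sum_{k\geqslant1}B_k(y+u)\frac{z^k}{k}\,du
=\int_{-x/2}^{x/2}\Bigg(\sum_{j\geqslant0}b_j\frac{u^j}{j!}+\sum_{j\geqslant1}\frac{u^jz^j}{j}\Bigg)du.$$
So $[z^n]\Pi$ is the left side of \eqref{Eq:G-family}. It is also the divided difference of $v^{n+x-1}$ at the points $v=w,\ldots,w+x-1$, which equals
$$\frac{(n+x-1)!}{(x-1)!}\,[t^{n+x-1}]\,e^{wt}(e^t-1)^{x-1}.$$
This is the right side. The last assertion follows from $(x)_n=(n-1)!\sum_jH_{n-1,j}x^{j+1}$.
\end{proof}

The quadratic identities below are also known, in various forms \cite{DV,DS,Pan-Sun}.

\begin{lem}\label{Lem:Quadratic}
We have $\cD_2\subset\cN$.
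\end{lem}

\begin{proof}
A direct calculation gives
$$h_y(u)h_y(v)=\frac{h_y(u+v)}{u+v}\big(uv+vh_0(u)+uh_0(v)\big).$$
Put $u=st$ and $v=(1-s)t$, multiply by $s^j$ with $j\geqslant0$, and integrate over $0\leqslant s\leqslant1$. The coefficient of $t^n$ yields
\begin{multline}\label{Eq:Q-family}
\sum_{k=0}^n(k+1)_jB_k(y)B_{n-k}(y)\\
=(n+j+1)!\,[t^n]\,h_y(t)\Bigg(\frac{t}{(j+2)(j+3)}+\sum_{k\geqslant0}R(k)B_k\frac{t^k}{k!}\Bigg),
\end{multline}
where $R(k)=1/(k+j+1)_2+(j+1)!/(k+1)_{j+2}$. Hence $\sum_{k+l=n}q(k,l)B_k(y)B_l(y)$ lies in $\cM_\cH$ for every polynomial $q$, and therefore $X_iX_j\in\cN$ for $i,j\geqslant1$. Moreover $X_0^2=G_2\in\cN$. For $j\geqslant1$, the element $\delta^jX_0^2-2X_0X_j$ is a combination of the products already treated, so $X_0X_j\in\cN$ too.
\end{proof}

Write $X_\bj=X_{j_1}\cdots X_{j_r}$. We call this monomial \emph{reduced} if $r\geqslant3$ and at least two of the $j_i$ are positive. An element of $\cD$ is reduced if it is a $\CC[z,z^{-1}]$-linear combination of reduced monomials.

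The only monomials of order $r\geqslant3$ that are not reduced are the $X_0^{r-1}X_j$. The part of order $r$ of $\delta^jG_r\in\cN$ is $\delta^jX_0^r$, which is a nonzero multiple of $X_0^{r-1}X_j$ plus a reduced element. Induction on the order, starting from Lemma \ref{Lem:Quadratic}, now proves the following result.

\begin{thm}\label{Thm:Reduction}
Every element of $\cD_r$ is congruent modulo $\cN$ to a reduced element of $\cD_r$.
\end{thm}

\begin{cor}\label{Cor:Power}
Let $\lambda\in\CC$. For $r\leqslant4$ we have $(X_0+\lambda z)^r\in\cN$. For $r\geqslant5$,
$$(X_0+\lambda z)^r\in\binom r4X_0^{r-4}X_1^2+\cD_{r-3}+\cN.$$
\end{cor}

\begin{proof}
By \eqref{Eq:G-top} we have $X_0^s\in\cD_{s-2}+\cN$ for $s\geqslant3$. Together with Lemma \ref{Lem:Quadratic}, this proves the first assertion and reduces the second to $\lambda=0$. That case follows from \eqref{Eq:G-top} and
\[\delta^2G_{r-2}\in(r-2)\big(X_0^{r-3}X_2+(r-3)X_0^{r-4}X_1^2\big)+\cD_{r-3}.\qedhere\]
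\end{proof}

We close the section with the identity of order four.

\begin{exam}\label{Exam:Quartic}
Let $y=0$ and let $n\geqslant6$ be even. Since $h_0+t/2=1+t\Lambda'$ and $\Lambda$ is even, \eqref{Eq:G-family} becomes
$$[G_r]_n=\sum_{s=1}^r\frac{r!}{s!}H_{n,r-s}M_s(n).$$
The cases $r=2,3$ are \eqref{Eq:Miki} and \eqref{Eq:Gessel}. As $b_0+z/2$ and $b_2+z^3$ are even, the definition of $G_4$ gives
$$[G_4]_n=A_4(n)+\frac{n^2-3n+5}{2}A_2(n-2)-\sum_{k=2}^{n-4}B_kB_{n-2-k}+M_1(n-2).$$
Inserting \eqref{Eq:Miki} and \eqref{Eq:Mat}, we arrive at
\begin{align*}
A_4(n)={}&M_4(n)+4H_nM_3(n)+12H_{n,2}M_2(n)+24H_{n,3}M_1(n)\\
&-\frac{n^2-3n+5}{2}\big(M_2(n-2)+2H_{n-2}M_1(n-2)\big)\\
&+\frac2n\sum_{k=2}^{n-4}\binom nkB_kB_{n-2-k}+\Big(\frac{(n-1)(n-2)^2}{n}-1\Big)M_1(n-2).
\end{align*}
\end{exam}

\section{Alternating path integrals of generating functions}\label{Sec:Paths}

We begin with two standard facts about $\cC$. Every element of $\cC$ is $\nu^Nc(\nu)$ for some $N\geqslant0$ and some $c\in\cC$ with $c(\nu)=O(|\nu|^{-2})$. Let $\Sigma$ be the closed sector $|\arg\eta|\leqslant\pi/6$.

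\begin{lem}\label{Lem:Laplace}
Let $c\in\cC$ satisfy $c(\nu)=O(|\nu|^{-2})$. There are $\nu_1>0$ and a function $\varphi$, continuous on $\Sigma$ and holomorphic inside, such that $\varphi(\eta)=O(e^{\nu_1\re\eta})$ and
$$c(\nu)=\int_0^\infty\varphi(\eta)e^{-\nu\eta}\,d\eta\qquad(\nu>\nu_1).$$
\end{lem}

\begin{proof}
Take $\nu_1>\nu_0$ and put $\varphi(\eta)=\frac1{2\pi\ii}\int c(w)e^{w\eta}\,dw$, where $w$ runs upwards along the two rays $\arg(w-\nu_1)=\pm2\pi/3$. On these rays $|e^{w\eta}|\leqslant e^{\nu_1\re\eta}$ for $\eta\in\Sigma$. The Laplace transform of $\varphi$ is $\frac1{2\pi\ii}\int c(w)(\nu-w)^{-1}dw=c(\nu)$.
\end{proof}

\begin{lem}\label{Lem:NoCancel}
Let $c_1,\ldots,c_s\in\cC$ be nonzero and let $\lambda_1,\ldots,\lambda_s$ be distinct nonzero complex numbers. Then $\sum_i\lambda_i^nc_i(n)$ is not $O(\rho^n)$ for any positive $\rho<\max_i|\lambda_i|$.
\end{lem}

\begin{proof}
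For $c\neq0$ as in Lemma \ref{Lem:Laplace} and an integer $n_0>\nu_1$,
$$\sum_{n\geqslant n_0}c(n)w^n=w^{n_0}\int_0^\infty\frac{\varphi(\eta)e^{-n_0\eta}}{1-we^{-\eta}}\,d\eta.$$
The right side is holomorphic outside $[1,\infty)$, and its jump at $w>1$ is $\pm2\pi\ii\,\varphi(\log w)$. Since $\varphi$ is holomorphic and nonzero, $w=1$ is a singular point. Applying powers of $w\frac{d}{dw}$, we see that for every nonzero $c\in\cC$ the series extends to $\CC\setminus[1,\infty)$ and is singular at $1$.

Suppose that $|\lambda_1|$ is maximal. At $w=1/\lambda_1$, the series $\sum_n\lambda_i^nc_i(n)w^n$ is singular for $i=1$ and regular for $i>1$. So the sum of these series has radius of convergence $1/|\lambda_1|$.
\end{proof}

Let $\cP_q$ be the space of functions of $q$ positive integers $m_1,\ldots,m_q$ spanned by the products $\prod_l\lambda_l^{m_l}m_l^{\alpha_l}(\log m_l)^{j_l}$, where $\lambda_l\in\CC\setminus\{0\}$, $\alpha_l\in\CC$ and $j_l\in\ZZ_{\geqslant0}$.

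\begin{cor}\label{Cor:Chamber}
An element of $\cP_q$ that vanishes whenever $m_1<\cdots<m_q$ vanishes identically.
\end{cor}

\begin{proof}
Fix $m_1<\cdots<m_{q-1}$. The function vanishes for large $m_q$, hence for all $m_q$ by Lemma \ref{Lem:NoCancel} and analytic continuation. Now fix $m_q$ and use induction on $q$.
\end{proof}

Next we describe the paths. Put $\rho_m=\log((2m+1)\pi)$. For $m\geqslant1$ let $\gamma_m^\pm$ be the arc
$$t=\ii e^\xi,\qquad \xi=\rho\mp\frac{\ii}{2}\min(\rho-\rho_{m-1},\rho_m-\rho),\qquad\rho_{m-1}\leqslant\rho\leqslant\rho_m.$$
Both arcs run from $(2m-1)\pi\ii$ to $(2m+1)\pi\ii$ in the upper half-plane, and $\gamma_m^+-\gamma_m^-$ is a positive loop around $2\pi\ii m$. For a finite sequence of signs $\epsilon$, let $\Gamma_\epsilon$ be the path formed by $\gamma_1^{\epsilon_1},\gamma_2^{\epsilon_2},\ldots$ in this order. A sequence $a$ is \emph{continuable} if
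$$f_a(t)=\sum_na_n\frac{t^n}{n!}$$
converges for $|t|<2\pi$ and has an analytic continuation along every $\Gamma_\epsilon$.

Let $\bm=(m_1,\ldots,m_r)$ with $r\geqslant1$ and $0<m_1<\cdots<m_r$. For a continuable sequence $a$, define
$$W_\bm a(n)=\sum_\epsilon\epsilon_{m_1}\cdots\epsilon_{m_r}\int_{\Gamma_\epsilon}f_a(t)t^{-n-1}\,dt,$$
where $\epsilon$ runs over the $2^r$ sequences of length $m_r$ with $\epsilon_m=-$ for $m\notin\{m_1,\ldots,m_r\}$. By Cauchy's theorem, changing finitely many terms of $a$ does not change $W_\bm a$. We put
$$\omega_l=2\pi\ii m_l,\qquad\omega=\omega_r,\qquad T=(2m_r+1)\pi>|\omega|,$$
and write $u(n)\equiv v(n)$ if $u(n)-v(n)=O(n^NT^{-n})$ for some $N$.

\begin{thm}\label{Thm:Linearity}
Let $a$ be continuable, $d\in\ZZ$ and $c\in\cC$. Then the sequences $a^{(d)}_n=a_{n+d}$ and $(ca)_n=c(n)a_n$ are continuable, and
$$W_\bm a^{(d)}(n)\equiv\frac{(n+d)!}{n!}W_\bm a(n+d),\qquad W_\bm(ca)(n)\equiv c(n)W_\bm a(n).$$
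\end{thm}

\begin{proof}
The cases $d=1$, $d=-1$ and $c(\nu)=\nu$ replace $f_a$ by $f_a'$, by a primitive of $f_a$ and by $tf_a'$. Integrate by parts. The boundary terms at $\pi\ii$ cancel in the sum over $\epsilon$, and those at $\ii T$ are $O(T^{-n})$. This proves the first formula and reduces the second to the case where $c$ is as in Lemma \ref{Lem:Laplace}. We may assume that $a_n=0$ for $n\leqslant\nu_1+1$.

Fix $\epsilon$ and use the coordinate $\xi$. The segment $(0,\pi\ii]$ followed by $\Gamma_\epsilon$ becomes the graph $\xi=\rho+\ii\theta(\rho)$, $\rho\leqslant\log T$, of a function with $|\theta'|\leqslant\frac12<\tan\frac\pi6$. Extend $\theta$ by zero. For small $v_0>0$, the continuation $f(\xi)=f_a(\ii e^\xi)$ is holomorphic on
$$U=\{\rho+\ii(\theta(\rho)+v)\mid\rho<\log T+v_0,\ |v|<v_0\},$$
and it is $O(e^{(\nu_1+1)\re\xi})$ as $\re\xi\to-\infty$. For $\xi\in U$ put
\begin{equation}\label{Eq:Volterra}
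g(\xi)=\int_{-\infty}^{\xi}\varphi(\xi-\xi')f(\xi')\,d\xi',
\end{equation}
integrating along the vertical translate of the graph through $\xi$. The path may be moved within the simply connected set $U\cap(\xi-\Sigma)$. Hence for small $\zeta$ we have $g(\xi+\zeta)=\int\varphi(\xi-\xi')f(\xi'+\zeta)\,d\xi'$, with the path used for $\xi$, and so $g$ is holomorphic on $U$. For $\re\xi<\rho_0$, termwise integration gives $g(\xi)=f_{ca}(\ii e^\xi)$. Thus $ca$ is continuable.

Since $t^{-n-1}dt=\ii^{-n}e^{-n\xi}d\xi$, we must integrate $g(\xi)e^{-n\xi}$ along the graph from $\rho_0$ to $\log T$. The part $\xi'\leqslant\rho_0$ of \eqref{Eq:Volterra} is a function of $\xi$ that is continuous on $\rho_0+\Sigma$, holomorphic inside, and independent of $\epsilon$. Its contributions cancel. In the remaining part we integrate over $\xi$ first. Uniformly in $\xi'$, this gives
$$e^{-n\xi'}\int_0^{\log T-\xi'}\varphi(\eta)e^{-n\eta}\,d\eta=c(n)e^{-n\xi'}+O(T^{-n}),$$
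as one sees by completing the path with a horizontal ray. Multiplying by $f(\xi')$, integrating and summing over $\epsilon$ proves the second formula.
\end{proof}

\section{Nonexistence of further identities of Miki type}\label{Sec:Nonexistence}

We now evaluate $W_\bm$ on the two kinds of convolutions. To a monomial $X_\bj$ of order $s$ we attach the symmetric polynomial
$$p_\bj(t_1,\ldots,t_s)=\sum_{\sigma\in S_s}t_1^{j_{\sigma(1)}}\cdots t_s^{j_{\sigma(s)}}.$$
Distinct monomials of order $s$ give linearly independent polynomials.

\begin{lem}\label{Lem:Ordinary}
Let $X_\bj$ have order $s\geqslant1$ and let $d\in\ZZ$. The sequence $[z^{-d}X_\bj]$ is continuable. If $s<r$, then $W_\bm[z^{-d}X_\bj]\equiv0$. If $s=r$, then
$$W_\bm[z^{-d}X_\bj](n)\equiv(2\pi\ii)^re^{y\omega}\frac{(n+d-1)!}{n!}\,\omega^{-n-d}\,p_\bj(\omega_1,\omega_2-\omega_1,\ldots,\omega_r-\omega_{r-1}).$$
\end{lem}

\begin{proof}
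By Theorem \ref{Thm:Linearity} it suffices to treat $a=[z^{-1}X_\bj]$. Then $f_a$ is the image of $b_{j_1}\cdots b_{j_s}$ under the map $z^n\mapsto t^{n-1}/(n-1)!$. This map turns products into convolution integrals, and it sends $b_j$ to $t^jE(t)/(e^t-1)$, where
$$E(t)=e^{yt}-\frac{e^t-1}{t}$$
is entire and $E(0)=0$. So for $|t|<2\pi$,
$$f_a(t)=\int_{t_1+\cdots+t_s=t}\ \prod_{i=1}^s\frac{t_i^{j_i}E(t_i)}{e^{t_i}-1}\,dt_1\cdots dt_{s-1},$$
with all $t_i$ on the segment $[0,t]$.

For $\sigma\in S_s$ put $u_i=t_{\sigma(1)}+\cdots+t_{\sigma(i)}$. Let $\chi_i(\sigma)$ be $1$ if $i<s$ and $\sigma(i)<\sigma(i+1)$, and $0$ otherwise. We use the identity
$$\prod_{i=1}^s\frac1{e^{t_i}-1}=\sum_{\sigma\in S_s}\prod_{i=1}^s\frac{e^{\chi_i(\sigma)u_i}}{e^{u_i}-1}$$
from the theory of $P$-partitions \cite{Stanley}. To verify it, expand the left side as $\sum_{l_i\geqslant1}e^{-\sum l_it_i}$ and sort the $l_i$ decreasingly, listing equal ones by increasing index. Taking the $u_i$ as variables in each term, we get
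\begin{equation}\label{Eq:Iterated}
f_a(u_s)=\int\frac{Q(u_1,\ldots,u_s)}{(e^{u_1}-1)\cdots(e^{u_s}-1)}\,du_1\cdots du_{s-1},
\end{equation}
where $u_0=0,u_1,\ldots,u_s$ lie in this order on the segment, and $Q$ is the entire function
$$Q=\prod_{i=1}^sE(u_i-u_{i-1})\sum_{\sigma\in S_s}\prod_{i=1}^s(u_i-u_{i-1})^{j_{\sigma(i)}}e^{\chi_i(\sigma)u_i}.$$
The integrand stays bounded when some $u_i$ approach $0$, because $E(u_i-u_{i-1})=O(|u_i|)$.

Now let the ordered points run over $[0,\pi\ii]$ followed by $\Gamma_\epsilon$. Treat those on $[0,\pi\ii]$ as parameters. The integral over the others is a repeated primitive of a holomorphic function, so it is holomorphic in $u_s$. Hence \eqref{Eq:Iterated} continues $f_a$ along $\Gamma_\epsilon$.

Consequently each term of $W_\bm a(n)$ is an integral of one single-valued function over $s$ ordered points of a path. Split it according to the piece of the path on which each point lies, as is usual for iterated integrals \cite{Chen}. A part with no point on the arc of index $m_l$ does not depend on $\epsilon_{m_l}$, so it cancels. If $s<r$, nothing is left. If $s=r$, we are left with the integral over the product of the loops $\gamma_{m_l}^+-\gamma_{m_l}^-$, which is $(2\pi\ii)^rQ(\omega_1,\ldots,\omega_r)\omega^{-n-1}$. It remains to note that $E(t)=e^{yt}$ at the nonzero points of $2\pi\ii\ZZ$.
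\end{proof}

We turn to $\cE$. By partial fractions, the series \eqref{Eq:Generator} is a linear combination of a polynomial, of the meromorphic functions $(t\frac{d}{dt})^jh_{y'}$, and of functions
\begin{equation}\label{Eq:ell}
\ell(t)=\sum_{k>|\alpha|}\frac{B_k(y')}{(k-\alpha)^{j+1}}\frac{t^k}{k!}
=\frac1{j!}\int_0^t\Big(\frac tu\Big)^{\alpha}\Big(\log\frac tu\Big)^jh^*(u)\frac{du}{u},
\end{equation}
where $\alpha\in\CC$, $j\geqslant0$, and $h^*$ is $h_{y'}$ without its terms of degree at most $|\alpha|$. We use the principal branch of $\log(t/u)$ for $t,u$ in the upper half-plane. The integral continues $\ell$ along every $\Gamma_\epsilon$. By the residue theorem, changing $\epsilon_m$ from $-$ to $+$ increases $\ell(t)$ on all later arcs by
\begin{equation}\label{Eq:v}
v(m,t)=\frac{2\pi\ii}{j!}e^{2\pi\ii my'}\Big(\frac{t}{2\pi\ii m}\Big)^{\alpha}\Big(\log\frac{t}{2\pi\ii m}\Big)^j.
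\end{equation}

Any $f\in\cE$ can therefore be written as $\Phi(t;\boldsymbol\ell(t))$. Here $\boldsymbol\ell$ is a finite vector of functions \eqref{Eq:ell}, and $\Phi(t;\mathbf L)$ is a polynomial in $\mathbf L$ whose coefficients are meromorphic in $t$ with poles in $2\pi\ii\ZZ$. Let $\mathbf v$ be the corresponding vector of functions \eqref{Eq:v}, and put
$$\nabla_m\Phi(t;\mathbf L)=\Phi(t;\mathbf L+\mathbf v(m,t))-\Phi(t;\mathbf L).$$
Let $\boldsymbol\ell^\pm$ be the continuation of $\boldsymbol\ell$ to $\gamma_{m_r}^\pm$ for which all earlier signs are $-$.

\begin{lem}\label{Lem:Multinomial}
The sequence $a_n=n!\,[t^n]f$ is continuable, and
\begin{equation}\label{Eq:W-mult}
W_\bm a(n)=\sum_\pm\pm\int_{\gamma_{m_r}^\pm}(\nabla_{m_1}\cdots\nabla_{m_{r-1}}\Phi)(t;\boldsymbol\ell^\pm(t))\,t^{-n-1}\,dt.
\end{equation}
As a function of arbitrary positive integers $m_1,\ldots,m_{r-1}$, the right side is symmetric. It lies in a finite-dimensional subspace of $\cP_{r-1}$ that does not depend on $m_r$ or $n$.
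\end{lem}

\begin{proof}
The principal part of $f$ at $0$ contributes nothing. The integrals over the arcs before the last one cancel in the sum over $\epsilon_{m_r}$. On the last arc, summing over $\epsilon_{m_l}$ with $l<r$ applies $\nabla_{m_l}$, which proves \eqref{Eq:W-mult}. Symmetry holds because the operators $\nabla_m$ commute. The last assertion holds because $v(m,t)$ is a finite sum of products of an element of $\cP_1$ and a function of $t$.
\end{proof}

The next lemma compares the two symmetries.

\begin{lem}\label{Lem:TwoSym}
Let $r\geqslant3$ and let $p(t_1,\ldots,t_r)$ be a symmetric polynomial. If $p(u_1,u_2-u_1,\ldots,u_r-u_{r-1})$ is symmetric in $u_1$ and $u_2$, then $p$ is a polynomial in $t_1+\cdots+t_r$.
\end{lem}

\begin{proof}
Put $\mathbf t=(t_1,t_2,t_3)$ and $S=t_1+t_2+t_3$. Exchanging $u_1$ and $u_2$ sends $\mathbf t$ to $(t_1+t_2,-t_2,t_2+t_3)$ and fixes the other $t_i$. As $p$ is symmetric, it is invariant under $\mathbf t\mapsto(S,0,S)-\mathbf t$, and then also under $\mathbf t\mapsto(0,S,S)-\mathbf t$. Composing these maps, we see that $p$ is invariant under $\mathbf t\mapsto\mathbf t+k(S,-S,0)$ for every $k\in\ZZ$. Hence $\partial p/\partial t_1=\partial p/\partial t_2$, and by symmetry all first partial derivatives of $p$ agree.
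\end{proof}

\begin{lem}\label{Lem:Independence}
Let $c_1,\ldots,c_N\in\cC$ be linearly independent over $\CC(\nu)$, and let $P_1,\ldots,P_N\in\cD$ be reduced. If $\sum_ic_i[P_i]\in\cM_\cC$, then all $P_i$ are zero.
\end{lem}

\begin{proof}
Suppose not, and let $r\geqslant3$ be the largest order of the $P_i$. In the part of order $r$ of $P_i$, take the coefficient of $z^{-d}$ and replace each $X_\bj$ by $p_\bj$. This gives symmetric polynomials $p_{i,d}$, not all zero. Since $P_i$ is reduced,
\begin{equation}\label{Eq:Axis}
p_{i,d}(t,0,\ldots,0)=0.
\end{equation}
Put $q_{i,d}=p_{i,d}(\omega_1,\omega_2-\omega_1,\ldots,\omega_r-\omega_{r-1})$, a polynomial in $m_1,\ldots,m_r$. Apply $W_\bm$ to the given relation. By Theorem \ref{Thm:Linearity} and Lemmas \ref{Lem:Ordinary} and \ref{Lem:Multinomial}, for every increasing $\bm$ of length $r$,
\begin{equation}\label{Eq:Compare}
(2\pi\ii)^re^{y\omega}\omega^{-n}\sum_{i,d}c_i(n)\frac{(n+d-1)!}{n!}\omega^{-d}q_{i,d}\equiv\sum_lc'_l(n)J_l.
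\end{equation}
Here the sum over $l$ is finite, $c'_l\in\cC$, and each $J_l$ has the form of the right side of \eqref{Eq:W-mult}.

Regard $q_{i,d}$ and $J_l$ as functions of $m_1,\ldots,m_{r-1}$. For all $m_r$ and $n$ they lie in one finite-dimensional space $V\subset\cP_{r-1}$. By Corollary \ref{Cor:Chamber}, the dual of $V$ is spanned by the evaluations at finitely many increasing tuples. Fix $m_r$ larger than all their entries.

Let $\mu$ be a linear form on $V$ that vanishes on the symmetric functions in $V$. It is a combination of these evaluations, so we may apply it to \eqref{Eq:Compare}. The right side disappears, and we find that
$$\sum_ic_i(n)\sum_d\frac{(n+d-1)!}{n!}\omega^{-d}\mu(q_{i,d})$$
decays exponentially, because $|\omega|<T$. It belongs to $\cC$, so it is zero by Lemma \ref{Lem:NoCancel}. By the independence of the $c_i$, each inner sum is zero. The rational functions $(n+d-1)!/n!$ have distinct degrees, so $\mu(q_{i,d})=0$ for all $i$ and $d$.

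Thus $q_{i,d}$ is symmetric in $m_1,\ldots,m_{r-1}$ for every large $m_r$, and hence as a polynomial. By Lemma \ref{Lem:TwoSym}, $p_{i,d}$ is a polynomial in $t_1+\cdots+t_r$. Then \eqref{Eq:Axis} forces every $p_{i,d}$ to vanish, a contradiction.
\end{proof}

Let us return to the sums $O_F$. For a symmetric polynomial $F$ in $r$ variables, expand $F$ in the products $(k_1)_{j_1}\cdots(k_r)_{j_r}$ and replace each product by $z^{-j_1-\cdots-j_r}X_\bj$. The resulting element $P_F$ satisfies $[z^{-d}P_F]_n=O_F(n+d)$. Every element of $\cD$ that is homogeneous of order $r$ is uniquely a finite sum $\sum_dz^{-d}P_{F_d}$. For $r\geqslant3$, the element $P_F$ is reduced exactly when $F(k,0,\ldots,0)=0$, that is, when $F$ lies in the ideal $(e_2,\ldots,e_r)$ of $\CC[e_1,\ldots,e_r]$.

The operator $\vartheta=z^{-1}\delta$ satisfies $[\vartheta P]_n=n[P]_n$ and $\vartheta(z^{-d}P_F)=z^{-d}P_{(e_1-d)F}$. So the reduced elements form a free $\CC[\vartheta]$-module, with basis the $z^{-d}P_F$ for the nonconstant monomials $F$ in $e_2,\ldots,e_r$, $r\geqslant3$. Any finitely many elements of $\cC$ are $\CC[\nu]$-linear combinations of elements of $\cC$ that are independent over $\CC(\nu)$. Theorem \ref{Thm:Reduction} and Lemma \ref{Lem:Independence} therefore give the solution of Problem \ref{Prob:Miki}.

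\begin{thm}\label{Thm:Main}
Let $y\in\CC$. Consider the sequences $O_F(n+d)$, where $d\in\ZZ$, the order $r$ is at least $3$, and $F$ is a nonconstant monomial in $e_2,\ldots,e_r$.
\begin{itemize}
\item[(1)] Modulo $\cM_\cH$, every shifted ordinary convolution is a $\CC[n]$-linear combination of these sequences.
\item[(2)] These sequences are linearly independent over $\cC$ modulo $\cM_\cC$.
\end{itemize}
\end{thm}

\begin{cor}\label{Cor:Main}
Let $y\in\CC$, and let $\sum$ denote summation over $k_1+\cdots+k_r=n$ with all $k_i\geqslant1$.
\begin{itemize}
\item[(1)] The sequences $A_r(n)$ and $\sum\beta_{k_1}\cdots\beta_{k_r}$ belong to $\cM_\cH$ if $r\leqslant4$, and do not belong to $\cM_\cC$ if $r\geqslant5$.
\item[(2)] The sequence $\sum B_{k_1}(y)\cdots B_{k_r}(y)$ belongs to $\cM_\cH$ if $r\leqslant2$, and does not belong to $\cM_\cC$ if $r\geqslant3$.
\end{itemize}
\end{cor}

\begin{proof}
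The sequences in (1) are $[(X_0+z/2)^r]$ with $y=0$, and $[X_0^r]$. Corollary \ref{Cor:Power} settles the case $r\leqslant4$. For $r\geqslant5$, Corollary \ref{Cor:Power} and Theorem \ref{Thm:Reduction} show that both elements are congruent modulo $\cN$ to reduced elements containing $X_0^{r-4}X_1^2$ with coefficient $\binom r4$. Now apply Lemma \ref{Lem:Independence}. The sequence in (2) is $O_{e_r}$, so Lemma \ref{Lem:Quadratic} and Theorem \ref{Thm:Main} apply.
\end{proof}

For $r\geqslant5$ there is no such formula for $A_r(n)$ even if only even $n$ are considered. Indeed, $(-1)^kB_k(y')=B_k(1-y')$ shows that $\cM_\cC$ is stable under multiplication by $(-1)^n$, and $A_r(n)=0$ for odd $n$. The case $y=\frac12$ of (1) shows that the Faber--Pandharipande--Zagier identity also extends to order four and no further.

\section{Linear relations among convolutions of Bernoulli numbers}\label{Sec:Relations}

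From now on $y$ and all the $y_i$ are zero, and $h=h_0$. Euler's identity amounts to the Riccati equation
\begin{equation}\label{Eq:Riccati}
th'=(1-t)h-h^2.
\end{equation}
It expresses each $(t\frac d{dt})^jh$ as a polynomial in $t$ and $h$; see \cite[Section 2]{Li-Qin} for these polynomials. Let $\ell_{\alpha,j}$ be the function \eqref{Eq:ell} with $y'=0$. The generating function of a multinomial convolution is then obtained from an element
$$\Phi\in\CC[t,t^{-1}][Y,\ L_{\alpha,j}\ (\alpha\in\CC,\ j\geqslant0)]$$
by substituting $h$ for $Y$ and $\ell_{\alpha,j}$ for $L_{\alpha,j}$. We denote by $\langle\Phi\rangle_n$ the coefficient of $t^n/n!$ in the resulting series. The operators $\nabla_m$ act on the variables $L_{\alpha,j}$ as before. Let $\cL$ be the algebra of functions on the upper half-plane spanned by the $t^\alpha(\log t)^j$.

\begin{lem}\label{Lem:Polarization}
Let $\Phi\in\CC[t,t^{-1}][\mathbf L]$ have degree at most $q$ in $\mathbf L$. If $\nabla_{m_1}\cdots\nabla_{m_q}\Phi=0$ whenever $m_1<\cdots<m_q$, then the part of degree $q$ of $\Phi$ is zero.
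\end{lem}

\begin{proof}
Fix $t$ in the upper half-plane. The expression is the polarization of the part of degree $q$, evaluated at $\mathbf v(m_1,t),\ldots,\mathbf v(m_q,t)$. By Corollary \ref{Cor:Chamber} it vanishes for all $m_1,\ldots,m_q$. Up to constants, the components of $\mathbf v(m,t)$ are distinct functions $s^je^{\alpha s}$ of $s=\log(t/2\pi\ii m)$. By Lemma \ref{Lem:NoCancel} they remain linearly independent when $m$ is restricted to the positive integers. So the vectors $\mathbf v(m,t)$ span the whole space, and the polarization is zero.
\end{proof}

\begin{lem}\label{Lem:Euler-type}
Let $c_1,\ldots,c_N\in\cC$ be linearly independent over $\CC(\nu)$. If $\sum_ic_i(n)\langle\Phi_i\rangle_n=0$ for large $n$, then every $\Phi_i$ belongs to $\CC[t,t^{-1}]$.
\end{lem}

\begin{proof}
Theorem \ref{Thm:Linearity} and Lemma \ref{Lem:NoCancel} have the following consequence.
\begin{itemize}
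\item[$(*)$] If $W_\bm\langle\Phi_i\rangle(n)\equiv\omega^{-n}R_i(n)$ for every $i$, with rational functions $R_i$, then all $R_i$ are zero.
\end{itemize}
Discard the $\Phi_i$ that are zero, and let $q$ be the largest degree of the others in $\mathbf L$. For $m_1<\cdots<m_q$ put $\Psi_i=\nabla_{m_1}\cdots\nabla_{m_q}\Phi_i\in\cL[Y]$.

First take $r=q+1$. By \eqref{Eq:W-mult}, $W_\bm\langle\Phi_i\rangle(n)$ is $2\pi\ii$ times the residue of $\Psi_i(h)t^{-n-1}$ at $\omega$. This is $\omega^{-n}$ times a polynomial in $n$, which is nonzero if $\Psi_i(h)$ has a pole at $\omega$. By $(*)$, $\Psi_i(h)$ is regular at $2\pi\ii m$ for all large $m$. But $h$ has poles at these points, and a nonzero element of $\cL$ is nonzero at infinitely many of them by Lemma \ref{Lem:NoCancel}. Hence $\Psi_i$ does not involve $Y$. Applying Lemma \ref{Lem:Polarization} to the coefficient of each positive power of $Y$, we see that the part of $\Phi_i$ of degree $q$ in $\mathbf L$ does not involve $Y$. If $q=0$, this is the assertion.

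Suppose that $q\geqslant1$, and take $r=q$. By what we have just shown,
$$\nabla_{m_1}\cdots\nabla_{m_{q-1}}\Phi_i=\Theta+\sum_{\alpha,j}\Theta_{\alpha,j}L_{\alpha,j},\qquad\Theta\in\cL[Y],\quad\Theta_{\alpha,j}\in\cL.$$
In \eqref{Eq:W-mult}, the term $\Theta$ contributes $\omega^{-n}$ times a polynomial in $n$. The functions $\ell_{\alpha,j}$ grow at most logarithmically at $\omega$, so for the other terms we may move both arcs onto the imaginary axis. There $\boldsymbol\ell^+-\boldsymbol\ell^-$ is zero below $\omega$ and is $\mathbf v(m_q,t)$ above it. These terms thus contribute
$$\int_\omega^{\ii T}\Psi_i(t)t^{-n-1}\,dt\equiv\omega^{-n}\int_0^\infty\Psi_i(\omega e^s)e^{-ns}\,ds.$$
The last integral is the Laplace transform of an exponential polynomial. It is a rational function of $n$ that vanishes at infinity, and it is zero only if $\Psi_i=0$. It cannot cancel a nonzero polynomial, so $(*)$ gives $\Psi_i=0$ for all $i$ and all $m_1<\cdots<m_q$. By Lemma \ref{Lem:Polarization}, this contradicts the choice of $q$.
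\end{proof}

Now take any $\cC$-linear combination of shifted ordinary and multinomial convolutions of Bernoulli numbers. Reduce the ordinary convolutions as in Section \ref{Sec:Reduction}, which uses only \eqref{Eq:G-family} and \eqref{Eq:Q-family} and introduces only multinomial convolutions of Bernoulli numbers. Write the coefficients as $\CC[\nu]$-linear combinations of elements $c_i$ that are independent over $\CC(\nu)$. Absorb the polynomial factors by means of $\vartheta$ and $t\frac d{dt}$, and remove the derivatives of $h$ by \eqref{Eq:Riccati}. The combination takes the form
\begin{equation}\label{Eq:Normal}
\sum_ic_i(n)\big([P_i]_n+\langle\Phi_i\rangle_n\big),\qquad P_i\text{ reduced}.
\end{equation}
Applying Lemma \ref{Lem:Independence} and then Lemma \ref{Lem:Euler-type}, we obtain our last result.

\begin{thm}\label{Thm:Complete}
The sequence \eqref{Eq:Normal} vanishes for all large $n$ if and only if $P_i=0$ and $\Phi_i\in\CC[t,t^{-1}]$ for every $i$. Thus every linear relation with coefficients in $\cC$ among shifted ordinary and multinomial convolutions of Bernoulli numbers follows, by the reduction above, from Euler's equation \eqref{Eq:Riccati}, the quadratic identities \eqref{Eq:Q-family} and Gessel's identities \eqref{Eq:G-family}.
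\end{thm}

\end{document}
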